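# Vacua, Domain Walls, and a Morse Equality in Five-Dimensional Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find all supersymmetric AdS vacua of five-dimensional $\mathcal N=2$ supergravity with an arbitrary cubic prepotential and a compact abelian gauging of a complete, simply connected hypermultiplet manifold of non-positive curvature. Although the scalar manifold is contractible, there can be as many as $3^{n_H}$ vacua, and there are never more. Non-degenerate vacua obey an identity which replaces the Morse inequality. When the vector multiplet manifold is complete, we give a necessary and sufficient linear condition for two such vacua to be joined by a smooth BPS domain wall. In particular, smooth supersymmetric Randall–Sundrum walls exist on symmetric coset spaces.

## 1. Introduction and Summary

Supersymmetric AdS vacua of five-dimensional gauged supergravity are critical points of a superpotential $W$, and BPS domain walls are its gradient flow lines. Holographically they describe superconformal fixed points and RG flows. One would like to know how many vacua a given theory has, and which of them are connected.

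Behrndt, Gukov and Shmakova [1] approached both questions through Morse theory. Assuming good behaviour at infinity, they bounded the number of vacua from below by the total Betti number of the scalar manifold. On a contractible manifold this bound is one.

More is known when only one kind of multiplet is present. With vector multiplets alone, a convex branch carries at most one vacuum [2], and every branch was recently shown to be convex [3]. With hypermultiplets alone and non-positive curvature, the vacua form a connected set [4].

When both kinds are present, the general results known to us are local: the attractor equations [5], the Hessian [4], the relation to $a$-maximization [6], and the moduli of a given vacuum [7]. Walls have been constructed in particular families of models [5,8,9]. Smooth walls with two IR ends, as the Randall–Sundrum scenario requires, were sought without success on a symmetric space [5]. They were later found on non-homogeneous spaces [10,11].

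In this paper we solve both global problems for any number of multiplets. The scalar manifold is $\mathcal M_V\times\mathcal M_H$. Here $\mathcal M_V$ is a branch of an arbitrary cubic hypersurface $F(X)=1$, and $\Omega$ denotes the cone over it. We assume that $\mathcal M_H$ is complete and simply connected, with non-positive sectional curvature. This covers all symmetric hypermultiplet manifolds, as well as the complete one-loop deformations of the universal hypermultiplet [12]. The gauge group is abelian and fixes a point $o\in\mathcal M_H$, as it does whenever it acts through a compact group.

The answer depends only on $F$ and on the charges at $o$. These are linear forms on $\mathbb R^{n_V+1}$, defined up to a common sign: the gravitino charge $\alpha$, and the charges $w_1,\dots,w_{2n_H}$ of the complex scalars. The two charges of each hypermultiplet add up to $2\alpha$. For a set $R$ of labels, let $X_R\in\mathcal M_V$ be the solution, if there is one, of the problem

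$$
\text{maximize}\quad a(X)=\frac{F(X)}{\alpha(X)^3}\qquad\text{subject to}\quad \alpha(X)>0,\quad w_s(X)\le0\ \ (s\in R). \tag{1.1}
$$

A connected family of vacua counts as one vacuum.

**(A)** *The vacua with $\alpha(X)>0$ correspond one-to-one to the distinct points $X_R$. The others are obtained by reversing the sign of all charges. The total number of vacua is at most*

$$
\sum_{k=0}^{\min(n_V,n_H)}2^k\binom{n_H}{k}\ \le\ 3^{n_H}, \tag{1.2}
$$

*and for every $n_V\ge n_H$ there is a theory with exactly $3^{n_H}$ vacua.*

For a vacuum $v$, let $S_v=\{s: w_s(X_v)=0\}$. We call $v$ *non-degenerate* if these charges are linearly independent and all have positive Lagrange multipliers. Then $b_v=|S_v|$ is the number of massive vectors. When $\alpha(X_v)>0$, we call the scalar $s$ relevant if $w_s(X_v)>0$ and irrelevant if $w_s(X_v)<0$. Let $i_v$ be the number of irrelevant scalars.

**(B)** *Suppose the vacua with $\alpha>0$ are non-degenerate, and let $\Sigma$ be the collection of sets $R$ for which $X_R$ exists. Then these vacua have Morse indices $b_v+2i_v$, and*

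$$
\sum_v x^{b_v}(1+x)^{i_v}=\sum_{R\in\Sigma}x^{|R|}. \tag{1.3}
$$

**(C)** *Let $\mathcal M_V$ be complete and let $u\ne v$ be non-degenerate vacua. Choose the common sign so that $\alpha(X_v)>0$, and put*

$$
R(u,v)=\{s:\ w_s(X_v)\le0\le w_s(X_u)\}.
$$

*A smooth BPS wall with an IR end at $v$ and its other end at $u$ exists if and only if*

$$
S_u\cup S_v\subset R(u,v) \tag{1.4}
$$

*and, in the case $\alpha(X_u)<0$, also*

$$
\alpha+\sum_{s\in R(u,v)}\kappa_sw_s=0\quad\text{for some }\kappa_s\ge0\text{ with }\kappa_s>0\text{ on }S_u\cup S_v. \tag{1.5}
$$

*The end at $u$ is of UV type if $\alpha(X_u)>0$, and of IR type if $\alpha(X_u)<0$.*

Several ideas come from elsewhere. Problem (1.1) is $a$-maximization with Lagrange multipliers [13], in the form with inequalities that Hook used in field theory [14]. Tachikawa gave the supergravity interpretation of the multipliers [6]. The counting behind (1.3) is familiar in optimization [15], and it parallels Kirwan's Morse theory of moment maps [16]. Walls are described by complexified gauge orbits in rigid theories [17]. Our contribution is the global control of the curved geometry, and the existence proofs for the walls. We do not treat non-abelian gaugings or four dimensions.

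In section 2 we fix conventions and define the charges. Section 3 derives (A) and (B). In section 4 we construct the submanifolds on which the flows take place, and in section 5 we prove (C). Section 6 contains examples on symmetric spaces, including the theories with $3^{n_H}$ vacua and a Randall–Sundrum wall.

## 2. Flow Equations and Charges

### 2.1. Vector Multiplets

Write $F(X)=C(X,X,X)$ with $C$ symmetric, and identify $\mathbb R^{n_V+1}$ with the gauge algebra. The metric on $F=1$ is $g=-3C(X,\cdot,\cdot)$. It is positive exactly when $C(X,\cdot,\cdot)$ has signature $(1,n_V)$. The cone $\Omega$ is a component of the set where this holds and $F>0$. Along segments in $\Omega$, the function $F^{1/3}$ is concave and $\log F$ is strictly concave.

We need the convexity of $\Omega$, which is due to [3]. For completeness we give a short proof.

Let $\mathcal P\subset\Omega\times\Omega$ be the set of pairs with $C(X,X,Y)>0$ and $C(X,Y,Y)>0$. It is open and contains the diagonal. For such a pair, $Y$ is timelike for $C(X,\cdot,\cdot)$ and $X$ is timelike for $C(Y,\cdot,\cdot)$. Both forms are therefore negative definite on the hyperplane $\ker C(X,Y,\cdot)$, and so are their convex combinations. Since $F>0$ on the segment $[X,Y]$, this segment lies in $\Omega$.

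Concavity now gives $C(X,X,Y)\ge F(X)^{2/3}F(Y)^{1/3}$, and likewise with $X$ and $Y$ exchanged. Hence $\mathcal P$ is also closed in $\Omega\times\Omega$. So it is all of $\Omega\times\Omega$, and $\Omega$ is convex.

For $X\in\mathcal M_V$ put $X^\flat=C(X,X,\cdot)$. The same argument gives

$$
X^\flat(Y)\ge1\quad\text{for }X,Y\in\mathcal M_V,\qquad\text{with equality only if }X=Y. \tag{2.1}
$$

Thus $\Omega$ lies inside the forward light cone of $C(Y,\cdot,\cdot)$. In particular $Y^\flat$ is positive on $\overline\Omega\setminus0$, and $\mathcal M_V\cong\mathbb R^{n_V}$.

If $\mathcal M_V$ is complete, then $F=0$ on $\partial\Omega$, because a boundary point with $F>0$ would be at finite distance. In that case $X\mapsto Y^\flat(X)$ is a proper function on $\mathcal M_V$. So is $X\mapsto X^\flat(Y)$, by the reversed Cauchy–Schwarz inequality $X^\flat(Y)^2\ge Y^\flat(X)$.

### 2.2. Hypermultiplets

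Each generator $\xi$ has a Killing vector $k_\xi$ on $\mathcal M_H$ and a prepotential $P_\xi=P_\xi^aJ_a$. In the conventions of [4],

$$
\nabla k_\xi=-P_\xi+L_\xi,\qquad \nabla_eP_\xi=\tfrac12\,g(e,J_ak_\xi)\,J_a, \tag{2.2}
$$

where $L_\xi$ commutes with the three complex structures $J_a$. We absorb the gauge coupling in $k_\xi$, so that the superpotential is $|P_X|$. A supersymmetric AdS vacuum is a solution of [5]

$$
k_X(q)=0,\qquad P_\xi(q)=X^\flat(\xi)\,P_X(q)\ \text{ for all }\xi,\qquad P_X(q)\ne0. \tag{2.3}
$$

At $o$ the endomorphisms $\nabla k_\xi$ commute. Hence $P_\xi(o)=\alpha(\xi)J$ for a single complex structure $J$. Diagonalizing the $L_\xi$ splits $T_o\mathcal M_H$ into $2n_H$ complex lines, on which

$$
\nabla k_\xi=-w_s(\xi)\,J. \tag{2.4}
$$

The two lines of a hypermultiplet have charges of the form $\alpha\pm\lambda$. Replacing $J$ by $-J$ reverses all charges.

A flat wall has metric $e^{2U}dx_4^2+dt^2$ and vanishing gauge fields. Its Killing spinor projector is a complex structure $Q$ parallel along $q(t)$. The BPS conditions [5] require all prepotentials to be aligned with it, $P_\xi=p(\xi)Q$. With $W=p(X)$, the remaining conditions are

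$$
U'=-W,\qquad (e^{2U}X^\flat)'=-2e^{2U}p,\qquad q'=\tfrac32\,Qk_X. \tag{2.5}
$$

The scalar equations are the gradient flow $\phi'=3\nabla W$. We keep $Q$ continuous, so $W$ may change sign. An end of the wall is of IR type if $U\to-\infty$, and of UV type if $U\to+\infty$.

Reversing both $Q$ and $t$ preserves (2.5), and $W$ increases with $t$. Every non-trivial wall between AdS vacua can therefore be oriented so that $W(+\infty)>0$, which makes $t\to+\infty$ an IR end.

## 3. Vacua and the Morse Equality

### 3.1. The Zero Set of a Killing Vector

Let $N_X$ be the zero set of $k_X$. It is totally geodesic. It is also convex, because geodesics in $\mathcal M_H$ are unique. By (2.2), $P_X$ is parallel along $N_X$, so $|P_X|=|\alpha(X)|$ there. A vacuum thus requires $\alpha(X)\ne0$.

In that case $J=P_X/\alpha(X)$ commutes with $\nabla k_X$ and makes $N_X$ a Kähler manifold. The flow of $k_X$ fixes the points of $N_X$ and preserves every $P_\xi$. Therefore $[P_X,P_\xi]=0$ on $N_X$, and

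$$
P_\xi=p(\xi)J,\qquad \nabla p(\xi)=\tfrac12Jk_\xi .
$$

So $p$ is an ordinary moment map on $N_X$, with $p(o)=\alpha$. We claim that there are *global* Darboux coordinates on $N_X$ in which

$$
p=\alpha+\tfrac14\sum_{w_s(X)=0}|y_s|^2\,w_s,\qquad y_s\in\mathbb C. \tag{3.1}
$$

This is an equivariant form of McDuff's theorem [18], and we follow her method. Every construction below is invariant under the closure of the gauge group, which is a torus.

Let $\ell$ be the distance from $o$, and let $\rho=\ell^2/2$. Non-positive curvature gives $\mathrm{Hess}\,\rho\ge g$. Put $\beta_1=\frac12g(J\nabla\rho,\cdot)$ and $\omega_1=d\beta_1$. Then $|\beta_1|=\ell/2$ and $\omega_1(e,Je)\ge|e|^2$.

Let $\beta_0$ be the primitive of the Kähler form $\omega$ obtained by integrating along geodesics from $o$. Convexity of the norm of Jacobi fields gives $|\beta_0|\le\ell/2$. The Moser vector field of the family $(1-\tau)\omega+\tau\omega_1$ then has norm at most $\ell$. It is therefore complete, and it identifies $\omega$ with $\omega_1$.

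Next define $Z$ by $\iota_Z\omega_1=\beta_1$. It has $|Z|\le\ell/2$, and $Z\rho=2\omega_1(Z,JZ)>0$ away from $o$. In an equivariant Darboux chart at $o$, the form $\beta_1$ differs from the standard radial primitive by $df$, with $f=O(\ell^3)$. Subtract $d(\chi f)$ from $\beta_1$, where $\chi$ cuts off at a small radius. This changes $Z$ by $O(\ell^2)$ near $o$, so $Z\rho>0$ still holds.

Now $Z$ is the standard radial field near $o$. It is complete, and its backward flow brings every point into the chart. Conjugating its flow with the linear one extends the chart to an equivariant symplectomorphism $N_X\to T_oN_X$. This proves (3.1).

### 3.2. Classification of Vacua

By (3.1), the conditions (2.3) become

$$
\alpha(X)\,X^\flat=\alpha+\sum_{w_s(X)=0}\mu_sw_s,\qquad \mu_s=\tfrac14|y_s|^2\ge0. \tag{3.2}
$$

For fixed $X$ the allowed $\mu$ form a convex set, so the allowed $q$ form a connected set.

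On the other hand, (1.1) is the maximization of the strictly concave function $\log F$ on the convex set $\Omega\cap\{\alpha=1\}$, under linear constraints. The maximum is unique if it exists, and it is characterized by the Kuhn–Tucker conditions. These say that $X=X_R$ exactly when

$$
\alpha(X)>0,\qquad w_s(X)\le0\ \text{ on }R,\qquad (3.2)\text{ holds with }\mu\text{ supported in }R. \tag{3.3}
$$

Every $X_R$ is therefore a vacuum. Conversely, a vacuum with $\alpha(X)>0$ is $X_R$, where $R$ is the support of $\mu$.

To count the vacua, note that by Carathéodory's theorem we can take $\mu$ to be supported on a linearly independent set $S$. These charges vanish on $X$, so $|S|\le n_V$. Since $\alpha(X)\neq0$, the set $S$ contains at most one label from each hypermultiplet.

Moreover, $S$ determines $X$, whatever the sign of $\alpha(X)$. Indeed, if $X$ and $Y$ share the same $S$, then (3.2) gives

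$$
\alpha(Y)=\alpha(X)X^\flat(Y),\qquad \alpha(X)=\alpha(Y)Y^\flat(X).
$$

Hence $X^\flat(Y)\,Y^\flat(X)=1$, and $X=Y$ by (2.1). Counting the possible sets $S$ gives (1.2). This proves (A), apart from the example given in section 6.

### 3.3. Morse Indices

Let $v$ be non-degenerate, with $W=\alpha(X_v)>0$. By (3.2) it consists of a single gauge orbit, of dimension $b_v$. From (2.2), the Hessian of $|P_X|$ has three blocks:

- The vector block is $\frac23Wg$.
- The hypermultiplet block is $\frac12J\nabla k_{X_v}$. It is parallel along $N_{X_v}$, so its eigenvalues are $\frac12w_s(X_v)$, each taken twice.
- The mixed block is $\xi\mapsto\frac12Jk_\xi$. It has rank $b_v$ and takes values in $TN_{X_v}$, the $2b_v$-dimensional kernel of the hypermultiplet block.

The mixed block turns $b_v$ of these zero modes into negative modes. The remaining $b_v$ are tangent to the gauge orbit. So $v$ is a non-degenerate critical manifold in the sense of Bott, of index $b_v+2i_v$.

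Let $I_v$ be the set of irrelevant labels. The multipliers in (3.2) are unique and positive, so (3.3) reduces to

$$
X_R=X_v\quad\Longleftrightarrow\quad S_v\subset R\subset S_v\cup I_v. \tag{3.4}
$$

The vacua thus partition $\Sigma$ into intervals. Summing $x^{|R|}$ over each interval gives (1.3), which proves (B).

The right side of (1.3) can often be found without solving for the vacua. Suppose that $\mathcal M_V$ is complete and $\alpha>0$ on $\overline\Omega\setminus0$. Then the slice $\overline\Omega\cap\{\alpha=1\}$ is compact, with $F=0$ on its boundary. So $\Sigma$ is the simplicial complex of those $R$ whose half-spaces $w_s\le0$ have a common point in $\Omega$. This complex takes over the role that the topology of the scalar manifold plays in [1].

## 4. The Geometry of Gradient Flows

From now on $\mathcal M_V$ is complete and $\alpha\ne0$.

### 4.1. Orbits in Twistor Space

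The pairs $(q,Q)$ form the twistor space $\mathcal Z$ of $\mathcal M_H$. It is a complex manifold, and its horizontal distribution is a holomorphic contact structure [19]. The Killing vectors lift to holomorphic contact vector fields. These lifts are all horizontal precisely on the closed set $\mathcal A\subset\mathcal Z$ where the prepotentials are aligned with $Q$.

Let $V_\xi$ be $\frac32$ times the lift of $k_\xi$, rotated by the complex structure of $\mathcal Z$. The fields $V_\xi$ commute with each other and with the gauge group, and they preserve the contact structure. Hence they preserve $\mathcal A$.

On $\mathcal A$, the field $V_\xi$ is the horizontal lift of $\frac32Qk_\xi$, and

$$
V_\eta\,p(\xi)=\tfrac34\,g(k_\xi,k_\eta). \tag{4.1}
$$

By an *orbit* we now mean an orbit in $\mathcal A$ of the local flows of the $V_\xi$. A *$\xi$-ray* is a maximal forward integral curve of $V_\xi$. By (2.5), every wall stays in one orbit.

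Non-positive curvature enters through the following fact: *a smooth, convex, gauge invariant function $f$ on $\mathcal M_H$ is convex along every ray.* To see this, put $k=k_\xi$. Since $Q$ is parallel along the ray and commutes with $\nabla k$, we have $\nabla_{Qk}(Qk)=-\nabla_kk$. Using $k(kf)=0$, we obtain

$$
\tfrac49V_\xi^2f=\mathrm{Hess}f(Qk,Qk)+\mathrm{Hess}f(k,k)\ge0. \tag{4.2}
$$

This applies to $\rho=\frac12\mathrm{dist}(o,\cdot)^2$. It also applies to $|k_\eta|^2$, because Killing vectors restrict to Jacobi fields.

Let $B_\xi\subset\mathcal A$ be the set of points whose $\xi$-ray is bounded. By (4.2), these are the points along whose ray $\rho$ does not increase. So $B_\xi$ is closed.

A bounded ray lies in a compact set. For small $\sigma$, the map $\exp V_\sigma$ is defined there and carries the ray to another bounded ray. Thus $B_\xi$ is both open and closed in each orbit, and *$B_\xi$ is a union of orbits.*

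### 4.2. Invariant Submanifolds

Near the fixed point $z_o=(o,J)$, choose holomorphic coordinates $(z_s,\zeta)$ on $\mathcal Z$ in which the gauge torus acts linearly. The $z_s$ have charges $w_s$. The vertical coordinate $\zeta$ has charge $2\alpha$, because the contact structure pairs the two lines of each hypermultiplet. In these coordinates

$$
\exp V_\sigma:\quad z_s\mapsto e^{\frac32w_s(\sigma)}z_s,\qquad \zeta\mapsto e^{3\alpha(\sigma)}\zeta. \tag{4.3}
$$

Let $R$ be a set of labels for which there are $X_0\in\mathcal M_V$ and a generator $\eta$ with

$$
w_s(X_0)\le0<\alpha(X_0),\qquad w_s(\eta)>0\qquad(s\in R). \tag{4.4}
$$

Consider a small polydisc in the coordinate subspace spanned by the $z_s$ with $s\in R$. The contact form has charge $2\alpha$. Its restriction to the polydisc is a sum of monomials of charge $\sum_Rn_sw_s$, with $n_s\ge0$. Evaluation on $X_0$ shows that none of these equals $2\alpha$. So the polydisc is horizontal. Being gauge invariant, it lies in $\mathcal A$.

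Let $Y_R$ be the union of the $\eta$-rays that start in this polydisc. It is horizontal and lies in $\mathcal A$. The flow of $V_\eta$ extends the coordinates to $Y_R$ and identifies it with an open subset of $\mathbb C^R$, on which (4.3) still holds. The *support* of a point is its set of non-zero coordinates. We need three properties.

*(i) The function $p(\eta)$ is proper and bounded below on $Y_R$.*

Along an integral curve of $V_\eta$, the function $|k_\eta|^2$ is convex and tends to zero in the past. It is therefore non-decreasing, and it has a uniform positive lower bound outside the polydisc. By (4.1), a bound on $p(\eta)$ then bounds both the time elapsed and the distance travelled since leaving the polydisc. As $\mathcal M_H$ is complete, the sublevel sets are compact.

It follows that $Y_R$ is closed in $\mathcal Z$, complete, and a union of orbits. For $R'\subset R$ we have $Y_{R'}=Y_R\cap\mathbb C^{R'}$.

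*(ii) At a zero of $k_\xi$ in $Y_R$ one has $p(\xi)=\alpha(\xi)$. If $w_s(\xi)\le0$ on $R$, then $Y_R\subset B_\xi$ and $p(\xi)\le\alpha(\xi)$ on $Y_R$.*

For the first statement, the flow of $-V_\eta$ joins the zero to $z_o$ through zeros of $k_\xi$. For the second, the polydisc lies in $B_\xi$, and every orbit in $Y_R$ meets the polydisc. Each $\xi$-ray then converges to a zero of $k_\xi$, and $p(\xi)$ increases along it.

By Farkas' lemma, (ii) implies

$$
p(Y_R)\subset\alpha+\mathrm{cone}\{w_s:s\in R\}. \tag{4.5}
$$

*(iii) If $v$ is non-degenerate and $S_v\subset R$, then its points $(q_v,J)$ lie in $Y_R$ and have support $S_v$.*

Indeed, $Y_{S_v}$ projects to a closed submanifold of $N_{X_v}$ of full dimension, with $Q=J$. So it projects onto $N_{X_v}$. The support is all of $S_v$ because the gauge orbit has dimension $|S_v|$.

### 4.3. Compactness

On $\mathcal M_V\times Y_R$ the alignment is automatic, and (2.5) is the gradient flow of the smooth function $W=p(X)$. A trajectory on which $W$ changes by $\Delta W$ in a time $\Delta t$ has length at most $\sqrt{3\,\Delta W\Delta t}$. It can therefore be continued as long as $W$ stays bounded. Its support is constant, by (4.3).

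We claim the following. *If a trajectory with support $R'$ has $0<\delta\le W\le\Lambda$ for $t\ge0$, then $X(t)\to X_{R'}$. If this vacuum is non-degenerate, the trajectory converges to one of its points.*

Write $X_0=mX+e$, where $m=X^\flat(X_0)$ and $e$ is tangent to $\mathcal M_V$ at $X$. Since $C(X,X_0,X_0)>0$, we have $|e|^2<3m^2$. Property (ii) gives

$$
\alpha(X_0)\ \ge\ p(X_0)\ \ge\ m\big(W-\sqrt3\,|\nabla W|\big). \tag{4.6}
$$

Consider the points with $\delta\le W\le\Lambda$ and $|\nabla W|\le\delta/4$. There $m$ is bounded, so $X$ lies in a compact set by section 2.1. The values of $W$ and $dW$ then bound $p$. By (i), these points form a compact set.

Outside this set the trajectory has total length at most $4\Lambda/\delta$. It is therefore bounded, and its limit set is a connected set of critical points. These are vacua with $\alpha(X)=W>0$. By (A), $X(t)$ converges to some $X_\infty$.

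We have $w_s(X_\infty)\le0$ on $R'$, since otherwise $z_s$ would grow exponentially. A limit point has its support among the $s\in R'$ with $w_s(X_\infty)=0$. So (4.5) yields (3.3), and $X_\infty=X_{R'}$. The last assertion is the standard convergence of a gradient flow near a Morse–Bott critical manifold.

## 5. Domain Walls Between Vacua

Fix $u$ and $v$ as in (C), and write $W_u=\alpha(X_u)$ and $W_v=\alpha(X_v)>0$.

The set $R=R(u,v)$ satisfies (4.4). We may take $X_0=X_v$ and $\eta=X_u-X_v+\epsilon\eta_0$, where $\epsilon>0$ is small and the independent charges in $S_v$ are positive on $\eta_0$.

### 5.1. Necessary Conditions

Suppose a wall runs from $u$ at $t=-\infty$ to $v$ at $t=+\infty$. Let $z(t)$ be its curve in $\mathcal Z$, and $O$ its orbit.

By section 3.3 the wall converges exponentially. Hence $\epsilon(\tau)=\int_t^{t+\tau}(X-X_v)$ is uniformly small for large $t$. The curve $\exp(-V_{\epsilon(\tau)})\,z(t+\tau)$ is then a bounded $X_v$-ray. By section 4.1, $O\subset B_{X_v}$. In the same way $O\subset B_{-X_u}$.

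The closure of $O$ is a union of orbits and contains $(q_v,J)\in Y_{S_v}$. It therefore contains $z_o$. Take a point of $O$ very close to $z_o$.

Along its $X_v$-ray and its $(-X_u)$-ray, $\rho$ does not increase. Near $o$, alignment forces $Q$ to be close to $\pm J$. So both rays remain in the chart (4.3). This is possible only if $\zeta=0$ and $z_s=0$ for $s\notin R$.

Thus the wall and its two endpoints lie in $Y_R$. The endpoint at $u$ is a zero of $k_{X_u}$ with a gauge orbit of dimension $|S_u|$, so its support is $S_u$. The same holds at $v$, and (1.4) follows. By (ii), $W(-\infty)=\alpha(X_u)$, which fixes the type of this end.

Now let $W_u<0$. Then $e^{2U}\to0$ at both ends, and (2.5) gives

$$
\int e^{2U}p\,dt=0.
$$

Let $R'\supset S_u\cup S_v$ be the support of the wall. By (4.1), $p(O)$ is open in $\alpha+\mathrm{span}\{w_s:s\in R'\}$. By (4.5), it therefore lies in the relative interior of $\alpha+\mathrm{cone}\{w_s:s\in R'\}$. So does the weighted average of $p$, which is zero. This is (1.5).

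### 5.2. Walls of UV–IR Type

Assume (1.4) and $W_u>0$. We work in $Y=Y_{R'}$, with $R'=S_u\cup S_v$. By (3.4), $X_{S_u}=X_u$ and $X_{R'}=X_v$. Hence $R'\ne S_u$ and $W_u<W_v$.

Let $z_u\in Y$ be a point of $u$. Obtain $z^*$ from it by giving small non-zero values to the coordinates outside $S_u$. These have $w_s(X_u)>0$, so

$$
z^\tau=\exp(-\tau V_{X_u})\,z^*\ \longrightarrow\ z_u\qquad(\tau\to\infty).
$$

For large $\tau$ we have $p(z^\tau)\ge(1-o(1))\,W_uX_u^\flat$ on $\Omega$. So $W(\cdot,z^\tau)$ is proper on $\mathcal M_V$, uniformly in $\tau$, and is at least $W_u-o(1)$.

We first choose the initial vector scalars so that the flow is regular in the IR. This is a linking argument of the kind used in saddle point theorems [20].

Multiply the gradient field by a function of $W$ that equals one for $W\le W_v$ and zero for $W\ge W_v+1$. Let $\Phi_t$ be the resulting flow. The $\mathcal M_V$ component of $\Phi_t(X,z^\tau)$ defines a map of $\mathcal M_V\cong\mathbb R^{n_V}$ to itself. This map is the identity outside a compact set, so it takes the value $X_v$.

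By (ii), $W\le W_v$ on $\{X_v\}\times Y$. The nested compact sets

$$
\{X:\ W(\Phi_t(X,z^\tau))\le W_v\}
$$

are therefore non-empty, and they have a common point $X^\tau$. By section 4.3, the trajectory $\gamma_\tau$ starting at $(X^\tau,z^\tau)$ converges to $v$.

Next we show that $X^\tau\to X_u$. Let $X$ be a limit point. The trajectory from $(X,z_u)$ has $W_u\le W\le W_v$ and support $S_u$. It therefore converges to $u$, and so $W\le W_u$ along it. Its initial value is $W_uX_u^\flat(X)$, and (2.1) forces $X=X_u$.

Finally we let $\tau\to\infty$. Near $(X_u,z_u)$, the Morse–Bott property gives

$$
|\nabla W|\ge c\,|W-W_u|^{1/2},\qquad |\nabla W|\ge c\,|X-X_u|. \tag{5.1}
$$

Fix a small $\delta>0$, and let $T=T(\tau)$ be the time at which $\gamma_\tau$ reaches $W=W_u+\delta$. By the first inequality, its length up to time $T$ is $O(\sqrt\delta)$. So it stays in the region where (5.1) holds. By the second, $\int_0^T|X-X_u|\,dt$ is bounded. Then (4.3) gives

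$$
\log|z_s(T)|=\tfrac32\,w_s(X_u)\,(T-\tau)+O(1)\qquad(s\in R').
$$

The coordinates are bounded, so $T-\tau$ is bounded above. If it tended to $-\infty$ along a subsequence, then $\gamma_\tau(T)$ would accumulate at a point with support $S_u$ and $W=W_u+\delta$. The forward trajectory of that point would have $W\le W_v$. It would therefore converge to $u$, which is impossible since $W$ increases.

Hence $T-\tau$ is bounded, and $\gamma_\tau(T)$ accumulates at a point with support $R'$. Its forward trajectory converges to $v$, by section 4.3. Since $T\to\infty$, its whole backward trajectory stays near $(X_u,z_u)$ and has finite length, so it converges to $u$. This is the required wall.

### 5.3. Walls of IR–IR Type

Assume (1.4), (1.5) and $W_u<0$. Let $R'$ be the set where $\kappa_s>0$, and put $Y=Y_{R'}$. Choose $z^*\in Y$ with support $R'$. Let $D$ be the set of $\sigma$ for which (4.3) carries $z^*$ to a point of $Y$.

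The open set $D$ is convex. Given two of its points, translate the segment between them by $-\tau\eta$. For large $\tau$ it lies in $D$. As long as it does, (4.2) bounds $\rho$ on it by the values at its ends. So its image stays in a compact part of $Y$, and $\tau$ can be decreased to zero.

By (4.1), $p=dK$ for a convex function $K$ on $D$. By (ii) and (1.5), $K$ is constant along the subspace $\mathfrak s=\bigcap_{s\in R'}\ker w_s$.

The sublevel sets of $K$ are bounded modulo $\mathfrak s$. Otherwise $D$ would contain a half-line in a direction $\xi\notin\mathfrak s$ on which $p(\xi)\le0$. There are two cases:

- If $w_s(\xi)\le0$ on $R'$, then $p(\xi)\to\alpha(\xi)=-\sum\kappa_sw_s(\xi)>0$, a contradiction.
- Suppose some $w_s(\xi)>0$. By (4.1), the convex function $|k_\xi|^2$ is integrable on the half-line. It is therefore non-increasing on every parallel half-line. But a $\xi$-ray that starts near $z_o$ begins with arbitrarily small $|k_\xi|$, and leaves the polydisc with $|k_\xi|$ bounded below. This is again a contradiction.

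By (3.2) and (1.5), $X_v^\flat$ vanishes on $\mathfrak s$. Convexity now gives

$$
K(\sigma)\ge c\,|X_v^\flat(\sigma)|-c'. \tag{5.2}
$$

Along a flow, $\sigma'=X$. Introduce the coordinate $r$ by $dr=e^{2U}dt$, and denote $r$-derivatives by a dot. Then $\dot\sigma=e^{-2U}X$, and (2.5) becomes

$$
\dot\Pi=-2\,dK(\sigma),\qquad \Pi=e^{2U}X^\flat=\tfrac13\,(d\log F)_{\dot\sigma}.
$$

These are the Euler–Lagrange equations of the concave functional

$$
E[\sigma]=\int_0^1\Big(\tfrac13\log F(\dot\sigma)-2K(\sigma)\Big)dr. \tag{5.3}
$$

Conversely, an extremal defines $U$ and $X$ through $\dot\sigma=e^{-2U}X$, and it obeys

$$
\frac{d}{dr}e^{2U}=-2W,\qquad e^{2U}=e^{-E}e^{-2K},\qquad e^E=\int e^{-2K}dt. \tag{5.4}
$$

So it is a flow, and $e^{2U}$ is concave in $r$. Note that $e^E$ is the integral of the warp factor, which determines the four-dimensional Planck mass.

We need one more estimate. Property (ii) gives $\dot\Pi(X_v)\ge-2W_v$ and $\dot\Pi(X_u)\le2|W_u|$. Since $\Pi$ is positive on $\Omega$, its norm is comparable to both $\Pi(X_v)$ and $\Pi(X_u)$. Integrating the first inequality backwards and the second forwards, we get

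$$
|\Pi(r)|\le c\,\big(|\Pi(r_0)|+|r-r_0|\big)\qquad\text{for all }r,r_0. \tag{5.5}
$$

We now show that any $\sigma_0\in D$ is joined by an extremal to any $\sigma_1$ in the connected set $D\cap(\sigma_0+\Omega)$. The reachable set is non-empty, since $r$ may be rescaled. It is open, because the second variation of (5.3) is strictly negative and so there are no conjugate points.

To see that it is closed, take extremals whose endpoints converge in $D\cap(\sigma_0+\Omega)$. Their Euclidean lengths are bounded, because $\dot\sigma\in\Omega$. Along them $K$ is bounded below by convexity, and above by its endpoint values, since $e^{2U}$ is concave. The action $E$ is bounded above by (5.4), and below by its value on the straight segment. So $U$ is bounded.

At some $r_0$ the velocity is bounded, and hence so is $\Pi(r_0)$. By (5.5) and section 2.1, $X$ stays in a compact set. Then $W$ is bounded at the endpoints, and therefore in between. The length estimate of section 4.3 confines the curves to a compact part of $Y$. A subsequence thus converges to an extremal.

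Now take the extremal from $-\tau X_u$ to $\tau X_v$. Both points lie in $D$, by (ii). Call its action $E_\tau$. Since $X_v^\flat(\sigma)'\ge1$, equations (5.2) and (5.4) bound $E_\tau$ from above, uniformly in $\tau$. Concavity of (5.3) gives

$$
E_1\le E_\tau-(\tau-1)\big[\Pi(0)(X_u)+\Pi(1)(X_v)\big].
$$

As $\tau\to\infty$, therefore, $E_\tau$ stays bounded, while $\Pi(0)$ and $\Pi(1)$ tend to zero.

Equations (5.2) and (5.4) also give $e^{E_\tau}\le c\max e^{-K}$. So $\max e^{2U}$ stays away from zero. Using the concavity of $e^{2U}$, together with (2.1) and (5.5), we find

$$
c_1\min(r,1-r)\ \le\ e^{2U}\ \le\ \Pi(X_v)\ \le\ c_2\min(r,1-r)+o(1). \tag{5.6}
$$

On any compact subinterval of $(0,1)$, this bounds $U$, $X$ and, by concavity, $W$. It also bounds $K$, and hence $\sigma$ modulo $\mathfrak s$. So the coordinates $z_s$ stay away from zero.

Moreover $\int_0^1p(\eta)\,dr\to0$, and $p(\eta)$ is bounded below. Thus $p(\eta)$ is bounded at some point of $[\frac13,\frac23]$. By (i) and the length estimate, a subsequence converges on $(0,1)$ to a flow with support $R'$.

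The limit obeys (5.6) without the error term. Hence $t$ ranges over the whole real line. By concavity of $e^{2U}$, the function $W$ has a finite negative limit at one end and a finite positive limit at the other.

By section 4.3 and (3.4), the flow converges to $v$ as $t\to+\infty$. The same argument with $J$, $Q$ and $t$ reversed shows that it converges to $u$ as $t\to-\infty$. This completes the proof of (C).

## 6. Examples: Symmetric Coset Spaces

Let $\mathcal M_H$ be either of the spaces

$$
\frac{USp(2,2n_H)}{USp(2)\times USp(2n_H)},\qquad \frac{SU(2,n_H)}{S(U(2)\times U(n_H))}.
$$

In both cases the isotropy group has rank $n_H+1$, and $\alpha,\lambda_1,\dots,\lambda_{n_H}$ are coordinates on its Cartan subalgebra. Every choice of the charges $\alpha\pm\lambda_j$ is therefore realized by a gauging. The three vector multiplet manifolds below are complete.

**The STU model with one hypermultiplet.** Take $F=X^1X^2X^3$ and

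$$
\alpha=\tfrac13(X^1+X^2+X^3),\qquad w_1=\tfrac23(X^2+X^3-X^1),\qquad w_2=\tfrac43X^1.
$$

Since $w_2>0$ on $\Omega$, we have $\Sigma=\{\emptyset,\{1\}\}$. There are exactly two vacua, at $X\propto(1,1,1)$ and $X\propto(2,1,1)$. They have $a=1$ and $a=27/32$, and both sides of (1.3) equal $1+x$. Condition (1.4) holds, so a wall joins them. This agrees with the known flow of [8,5].

**Theories with $3^{n_H}$ vacua.** Let $n_V\ge n_H$ and take

$$
F=X^0\big((X^0)^2-|\vec X|^2\big),\qquad \alpha=X^0,\qquad w_j^\pm=X^0\pm MX^j,\qquad M^2>n_H,
$$

with $j=1,\dots,n_H$ and $\Omega=\{X^0>|\vec X|\}$. On the slice $X^0=1$ we have $a=1-|\vec X|^2$.

The solutions of (1.1) are the points with $X^j/X^0\in\{0,\pm1/M\}$ for $j\le n_H$, the other components of $\vec X$ being zero. There are $3^{n_H}$ of them, all non-degenerate. This completes the proof of (A). The Betti numbers of the scalar manifold account for only one of these vacua.

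Here $\Sigma$ is the boundary of a cross-polytope, and both sides of (1.3) equal $(1+2x)^{n_H}$. Since $R(u,v)=S_v$, a wall runs from $u$ to $v$ exactly when $S_u\subsetneq S_v$. So exactly $5^{n_H}-3^{n_H}$ pairs of vacua are joined by walls.

**A smooth Randall–Sundrum wall.** Take $\mathcal M_V=SO(1,1)$, with $F=X^1(X^2)^2$, and two hypermultiplets. For $0<x_-<1<x_+$, let

$$
\alpha=X^1-X^2,\qquad w_1=x_+X^2-X^1,\qquad w_2=x_-X^2-X^1.
$$

The other two charges are $2\alpha-w_1$ and $2\alpha-w_2$.

In terms of $x=X^1/X^2$, we have $|a|=x/|x-1|^3$. Its derivative is positive for $x<1$ and negative for $x>1$. By (A) there are exactly two vacua, both non-degenerate:

- $v$ at $x=x_+$, with $\alpha>0$ and $S_v=\{1\}$;
- $u$ at $x=x_-$, with $\alpha<0$ and $S_u=\{2\}$.

One finds $R(u,v)=\{1,2\}$, and

$$
\alpha+\frac{1-x_-}{x_+-x_-}\,w_1+\frac{x_+-1}{x_+-x_-}\,w_2=0.
$$

Both (1.4) and (1.5) hold. The theory therefore has a smooth flat BPS wall whose warp factor decays exponentially on both sides. The two AdS radii can be chosen freely through $x_\pm$, and in particular they can be made equal.

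This does not conflict with the index argument of [1]. The wall crosses $W=0$, where the height function $\log|W|$ used there is singular.

Finally, one hypermultiplet is not enough for such a wall between non-degenerate vacua. If $n_H=1$, the set $R(u,v)$ contains at most one label. By (1.5) its charge is a non-zero multiple of $\alpha$, so it vanishes at neither vacuum. Then (1.4) gives $S_u=S_v=\emptyset$, and section 3.2 gives $u=v$. For compact gaugings, this explains why no such wall appeared in the universal hypermultiplet models of [5].
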